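\documentclass[11pt]{amsart}
\usepackage[centering,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\newcommand{\cA}{\mathcal A}
\newcommand{\fw}{\mathfrak w}

\begin{document}

\title{Bruhat intervals and intersection lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for finite Coxeter groups, the abstract poset $[e,w]$ determines the intersection lattice of the inversion arrangement of $w$. This solves a problem of Hultman, Linusson, Shareshian and Sj\"ostrand. The statement is false for infinite Coxeter groups. The same authors asked for an arrangement whose regions are counted by a general interval $[u,w]$. We obtain one for a class of intervals on which Deodhar's inequality is an equality, extending results known for $u=e$.
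\end{abstract}

\maketitle

\section{Introduction}

The reflecting hyperplanes of a finite Coxeter group cut the space into as many regions as the group has elements. Postnikov conjectured an analogue for a single permutation $w$: the hyperplanes of the inversions of $w$ create at most $\#[e,w]$ regions, where $[e,w]$ is the Bruhat interval, and equality is governed by pattern avoidance. This was proved by Hultman, Linusson, Shareshian and Sj\"ostrand \cite{HLSS}. Inversion arrangements are also closely related to smoothness of Schubert varieties; see \cite{OPY}.

In this paper we show that the interval determines the whole intersection lattice of the arrangement. Let $W$ be a finite Coxeter group with length function $\ell$, acting on the Euclidean space $V$ of its geometric representation. Let $\Phi\supset\Phi^+$ be the sets of roots and positive roots, and write $s_\alpha$ for the reflection in $\alpha$. For $u\le w$, put
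\[
S(u,w)=\{\alpha\in\Phi^+\mid u\le ws_\alpha<w\},\qquad
\cA_{u,w}=\{\alpha^\perp\mid \alpha\in S(u,w)\}.
\]
Then $S(e,w)$ is the inversion set of $w$, and $\cA_w=\cA_{e,w}$ is its \textit{inversion arrangement}. Open Problem 10.5 of \cite{HLSS} asks whether the poset $[e,w]$ determines the intersection lattice of $\cA_w$. Our main result gives a complete answer.

\begin{theorem}\label{thm-1}
Let $W$ and $W'$ be finite Coxeter groups, and let $w\in W$, $w'\in W'$. Every poset isomorphism $[e,w]\to[e,w']$ induces an isomorphism between the intersection lattices of $\cA_w$ and $\cA_{w'}$.
\end{theorem}

The two groups may have different types and need not be crystallographic. We deduce the theorem from a statement about arbitrary order ideals (Theorem~\ref{thm-main}), which also shows that the isomorphism preserves the reflection length of $x^{-1}y$ for all $x,y\le w$. In Section~\ref{sec-sharp} we show that Theorem~\ref{thm-1} fails for infinite groups and for general intervals, and that the two arrangements need not be linearly isomorphic.

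Our method also applies to Open Problem 10.6 of \cite{HLSS}. That problem asks for a natural arrangement with $\#[u,w]$ regions, at least for an interesting class of pairs $u\le w$. Write $r(\cA)$ for the number of regions of $\cA$, $\ell_T$ for reflection length, and $d(z,w)$ for the length of a shortest directed path from $z$ to $w$ in the Bruhat graph. Consider the following conditions on $u\le w$:

\medskip

(D) $\#S(u,z)=\ell(z)-\ell(u)$ for every $z\in[u,w]$;

(U) some reduced word for $w$ has exactly one set of positions spelling a reduced word for $u$;

(R) the Bruhat graph of $[u,w]$ is regular of degree $\ell(w)-\ell(u)$;

(H) $d(z,w)=\ell_T(w^{-1}z)$ for every $z\in[u,w]$.

\medskip

\noindent We will see that each of (U) and (R) implies (D).

\begin{theorem}\label{thm-2}
Let $u\le w$ in a finite Coxeter group.

{\rm (i)} If {\rm (D)} and {\rm (H)} hold, then $r(\cA_{u,w})=\#[u,w]$, and the Poincar\'e polynomial of $\cA_{u,w}$ is $\sum_{z\in[u,w]}q^{d(z,w)}$.

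{\rm (ii)} If {\rm (U)} or {\rm (R)} holds, then $r(\cA_{u,w})\le\#[u,w]$, with equality if and only if {\rm (H)} holds.
\end{theorem}

For $u=e$, Condition (U) is automatic, and we recover the inequality of \cite{HLSS} and Hultman's criterion for equality \cite{H}. Condition (U) is another form of the shellability condition of Lee, Lenart and Liu \cite{LLL}, which refines the good words of Bump and Nakasuji \cite{BN}. For Weyl groups, by the Carrell--Peterson criterion \cite{Ca}, Condition (D) says that the opposite Schubert variety of $u$ is rationally smooth at $w$. Condition (R) says that, in addition, the Schubert variety of $w$ is rationally smooth at $u$. The inequality in (ii) is false for general intervals, and we do not know whether (D) alone implies it.

Both proofs intersect the interval with cosets of reflection subgroups. This technique is due to Dyer \cite{D1}, and it was applied to singularities by Billey and Braden \cite{BiB} and recently by Gaetz and Gao \cite{GG}. Dyer also showed that a Bruhat interval determines its Bruhat graph, which is the closest earlier result to Theorem~\ref{thm-1}. His result matches the hyperplanes of the two arrangements, and what remains is to match their linear dependencies. For this we propagate linear spans across $4$-cycles, as is done in \cite{D1} and in the work of Patimo \cite{P} and Barkley, Gaetz and Lam \cite{BGL}. The additional observation is that an order ideal meets each coset in an order ideal, whose atoms have linearly independent roots.

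\section{Description of the problems}

In this section we fix notation and list the known results that we use. Except in Example~\ref{ex-inf}, all Coxeter groups are finite.

The intersection lattice of $\cA_{u,w}$ is identified, by taking orthogonal complements, with the lattice $L_{u,w}$ of subspaces spanned by subsets of $S(u,w)$. We call these subspaces \textit{flats}, and write $\mu(X)=\mu(0,X)$ for the M\"obius function. The two problems of \cite{HLSS} lead to the following.

\begin{problem}\label{prob1}
Decide whether $[e,w]\cong[e,w']$ implies $L_{e,w}\cong L_{e,w'}$.
\end{problem}

\begin{problem}\label{prob2}
Find conditions on $u\le w$ under which $r(\cA_{u,w})=\#[u,w]$.
\end{problem}

Recall that $\mu(X)$ has sign $(-1)^{\dim X}$, and that the Poincar\'e polynomial of $\cA_{u,w}$ is $\sum_X|\mu(X)|q^{\dim X}$. The theorems of Zaslavsky and Weisner state that
\begin{equation}\label{zas}
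r(\cA_{u,w})=\sum_{X\in L_{u,w}}|\mu(X)|
\end{equation}
and that, for every flat $X$ and every $\alpha\in S(u,w)\cap X$,
\begin{equation}\label{wei}
|\mu(X)|=\sum_{Y\lessdot X,\ \alpha\notin Y}|\mu(Y)|,
\end{equation}
where $Y$ runs over the flats covered by $X$. See \cite[Lectures 2 and 3]{St}.

The \textit{Bruhat graph} has vertex set $W$ and an edge $x\to xs_\alpha$, with \textit{label} $\alpha$, whenever $\alpha\in\Phi^+$ and $x\alpha\in\Phi^+$. Its transitive closure is the Bruhat order. If $w_\circ$ is the longest element, the map $x\mapsto w_\circ x$ reverses all edges and preserves their labels. We use the following facts from \cite[Chapter~2]{BB} without comment. The Bruhat order is graded by $\ell$ and has the subword property. Every interval of length two has four elements, and every interval of positive length has as many elements of even length as of odd length. The \textit{lifting property} says that if $s$ is simple, $x\le y$, $sx>x$ and $sy<y$, then $sx\le y$ and $x\le sy$.

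We also need Deodhar's inequality, proved for all Coxeter groups by Dyer \cite{D2}. For $x\le y$, it gives
\begin{equation}\label{deo}
\#\{z\mid x\le z\to y\}\ge\ell(y)-\ell(x),\qquad
\#\{z\mid x\to z\le y\}\ge\ell(y)-\ell(x).
\end{equation}

\section{Cosets in the Bruhat graph}

\subsection{Moved spaces}
For $g\in W$, let $\Mov(g)$ be the image of $g-1$ on $V$. Clearly $\Mov(gh)\subset\Mov(g)+\Mov(h)$. The next lemma is due to Carter \cite[Lemmas 2 and 3]{C}, whose argument applies to every finite real reflection group.

\begin{lemma}\label{carter}
We have $\ell_T(g)=\dim\Mov(g)$ for all $g\in W$. If the roots $\alpha_1,\dots,\alpha_k$ are linearly independent, then $\Mov(s_{\alpha_1}\cdots s_{\alpha_k})=\Span(\alpha_1,\dots,\alpha_k)$.
\end{lemma}

In particular, the roots in any factorization of $g$ into $\ell_T(g)$ reflections form a basis of $\Mov(g)$. Hence $\ell(g)\equiv\dim\Mov(g)\pmod 2$, and
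\begin{equation}\label{grow}
\Mov(gs_\alpha)=\Mov(g)+\mathbb R\alpha\qquad\text{if }\alpha\in\Phi\setminus\Mov(g).
\end{equation}

For a subspace $X\subset V$, let $W_X$ be the group generated by the $s_\alpha$ with $\alpha\in\Phi\cap X$. By the above, $g\in W_X$ if and only if $\Mov(g)\subset X$. The group $W_X$ is a finite Coxeter group with positive roots $\Phi^+\cap X$. Its simple roots are linearly independent, so it has at most $\dim X$ simple reflections.

\subsection{The order on a coset}
Put $\ell_X(z)=\#\{\alpha\in\Phi^+\cap X\mid z\alpha\notin\Phi^+\}$. We recall a result of Dyer \cite{D1}, with its short proof in the finite case.

\begin{lemma}\label{coset}
Every coset $zW_X$ contains a unique element $m$ with $\ell_X(m)=0$. The map $h\mapsto mh$ is a label-preserving isomorphism from the Bruhat graph of $W_X$ onto the subgraph induced on $zW_X$, and $\ell_X(mh)$ is the length of $h$ in $W_X$.
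\end{lemma}

\begin{proof}
The set $z^{-1}\Phi^+\cap X$ is a positive system of $\Phi\cap X$, and $W_X$ acts simply transitively on positive systems. This gives $m$. For $h\in W_X$ and $\alpha\in\Phi\cap X$, the roots $mh\alpha$ and $h\alpha$ have the same sign. Since $s_\alpha\in W_X$ exactly when $\alpha\in X$, the other assertions follow.
\end{proof}

We write $\le_X$ for the Bruhat order of $W_X$ transported to its cosets. Thus $y\le_X z$ means that there is a directed path from $y$ to $z$ with all labels in $X$. It implies $y\le z$.

A \textit{root plane} is a two-dimensional subspace $P$ spanned by roots. The group $W_P$ is then dihedral, with two elements of each length other than the least and the greatest. Within one coset, $y<_Pz$ if and only if $\ell_P(y)<\ell_P(z)$, and $y\to z$ if and only if $\ell_P(z)-\ell_P(y)$ is positive and odd. Note that the root planes containing a given $\alpha\in\Phi^+$ partition $\Phi^+\setminus\{\alpha\}$.

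\subsection{Propagation across $4$-cycles}

\begin{lemma}\label{square}
The labels of an undirected $4$-cycle in the Bruhat graph span a plane. This plane is spanned by the labels of any two adjacent edges of the cycle.
\end{lemma}

\begin{proof}
Adjacent edges have distinct labels, which are therefore independent. If $x$ and $y$ are opposite vertices, then by Lemma~\ref{carter} the labels on each of the two paths from $x$ to $y$ span $\Mov(x^{-1}y)$.
\end{proof}

\begin{lemma}\label{span}
Let $Q$ be a ranked poset with least element $\hat0$, in which every interval of length two has four elements. Let $\psi:Q\to W$ be an injection sending every cover to an edge of the Bruhat graph, in either direction. Let $X$ be the span of the labels of the edges joining $\psi(\hat0)$ to the images of the atoms. Then $\psi(Q)\subset\psi(\hat0)W_X$.
\end{lemma}

\begin{proof}
We show that $\psi(y)\in\psi(\hat0)W_X$ by induction on the rank of $y$. This is clear in ranks $0$ and $1$. Otherwise choose an interval $[x,y]=\{x,a,b,y\}$ of length two. By induction $\psi(x),\psi(a),\psi(b)$ lie in the coset, so the edges from $\psi(x)$ to $\psi(a)$ and $\psi(b)$ have labels in $X$. By Lemma~\ref{square}, so does the edge joining $\psi(a)$ and $\psi(y)$.
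\end{proof}

\section{Main result}

In this section we solve Problem~\ref{prob1}. Let $I\subset W$ and $I'\subset W'$ be nonempty lower order ideals, and let $\varphi:I\to I'$ be a poset isomorphism.

\subsection{A lemma on edges}
The following is Dyer's result \cite[Proposition~3.3]{D1}, in the form that we need.

\begin{lemma}\label{edges}
The map $\varphi$ is an isomorphism between the Bruhat graphs of $I$ and $I'$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that each edge $x\to y$ of $I$ is sent to an edge. We use induction on $\ell(y)-\ell(x)$. Covers are sent to covers, so assume that $\ell(y)-\ell(x)>1$. If $\alpha$ is the label of the edge, then counting inversions gives
\[
\ell(y)-\ell(x)-1=\sum_{P\ni\alpha}\bigl(\ell_P(y)-\ell_P(x)-1\bigr),
\]
where the sum is over root planes. Hence $\ell_P(y)-\ell_P(x)\ge3$ for some $P$. In $xW_P$, let $a_1,a_2$ be the elements with $\ell_P=\ell_P(x)+1$, and let $b_1,b_2$ be those with $\ell_P=\ell_P(y)-1$. Then
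\[
x\to a_i\to b_j\to y\qquad(i,j=1,2).
\]
These edges lie in $I$, and by induction $\varphi$ sends them to edges.

Apply Lemma~\ref{square} to the images of the cycles $(x,a_1,b_1,a_2)$, $(x,a_1,b_2,a_2)$ and $(a_1,b_1,y,b_2)$. It shows that all their labels lie in one root plane $P'$ of $W'$. Thus $\varphi(x)$ and $\varphi(y)$ are joined by a directed path of length three inside a coset of $W'_{P'}$. The difference of their lengths in that coset is positive and odd, so $\varphi(x)\to\varphi(y)$.
\end{proof}

\subsection{Main theorem}
For a nonempty subset $Z\subset W$, let $\rk Z$ be the least dimension of a subspace $X$ such that $Z$ lies in one coset of $W_X$. For any $z_0\in Z$, we have
\begin{equation}\label{rank}
\rk Z=\dim\sum_{z\in Z}\Mov(z_0^{-1}z).
\end{equation}

\begin{theorem}\label{thm-main}
We have $\rk\varphi(Z)=\rk Z$ for every nonempty subset $Z\subset I$. In particular,
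\[
\ell_T\bigl(\varphi(x)^{-1}\varphi(y)\bigr)=\ell_T(x^{-1}y)\qquad\text{for all }x,y\in I.
\]
\end{theorem}

\begin{proof}
Choose $X$ with $\dim X=\rk Z$ and $Z\subset mW_X$, where $m$ is as in Lemma~\ref{coset}. Since $y\le_Xz$ implies $y\le z$, the set
\[
Q=\{h\in W_X\mid mh\in I\}
\]
is a nonempty lower order ideal in the Bruhat order of $W_X$. Its atoms are simple reflections of $W_X$, so there are at most $\dim X$ of them.

By Lemmas~\ref{coset} and~\ref{edges}, the injection $\psi:Q\to W'$ given by $\psi(h)=\varphi(mh)$ sends covers to edges. Lemma~\ref{span} now shows that $\psi(Q)$ lies in one coset of $W'_{X'}$, where $X'$ is spanned by at most $\dim X$ roots. As $\varphi(Z)\subset\psi(Q)$, we get $\rk\varphi(Z)\le\rk Z$. The same argument for $\varphi^{-1}$ gives the opposite inequality. The last assertion is the case $Z=\{x,y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
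Take $I=[e,w]$ and $I'=[e,w']$. By Lemma~\ref{edges}, the rule $\varphi(ws_\alpha)=w's_{\alpha'}$ defines a bijection $\alpha\mapsto\alpha'$ from $S(e,w)$ to $S(e,w')$. Let $B\subset S(e,w)$ have image $B'$, and put $Z=\{w\}\cup\{ws_\alpha\mid\alpha\in B\}$. By \eqref{rank} and Theorem~\ref{thm-main},
\[
\dim\Span B=\rk Z=\rk\varphi(Z)=\dim\Span B'.
\]
Applying this to $B$ and $B\cup\{\alpha\}$, we see that $\alpha\in\Span B$ if and only if $\alpha'\in\Span B'$. Hence $\Span B\mapsto\Span B'$ is a well-defined isomorphism $L_{e,w}\to L_{e,w'}$.
\end{proof}

\begin{cor}
The poset $[e,w]$ determines the characteristic polynomial, the number of regions and the Orlik--Solomon algebra of $\cA_w$. It also determines whether $\cA_w$ is supersolvable, and whether $r(\cA_w)=\#[e,w]$.
\end{cor}

\subsection{Sharpness}\label{sec-sharp}
We give three examples which limit possible strengthenings of Theorem~\ref{thm-1}. For a reduced word $s_1\cdots s_n$ of $w$, with $s_i=s_{\alpha_i}$, put
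\begin{equation}\label{gamma}
\gamma_i=s_n\cdots s_{i+1}\alpha_i,\qquad i=1,\dots,n.
\end{equation}
These are the inversions of $w$, and $ws_{\gamma_i}$ is obtained by deleting the $i$th letter.

\begin{exa}[Infinite groups]\label{ex-inf}
For $4\le m\le\infty$, let $W^{(m)}$ be the Coxeter group with generators $p,q,s,t$ in which $pt$ has order $m$ and every other pair of generators has product of infinite order. Let $w=tpspqsqt$. No subword of this word contains four alternating letters from $\{p,t\}$, so no braid move applies to a subword. By Tits' solution of the word problem \cite[Theorem~3.3.1]{BB}, the interval $[e,w]$ is the set of subwords with no two equal adjacent letters, ordered by containment. This poset does not depend on $m$.

In the geometric representation, the coordinates of the $\gamma_i$ are polynomials in $c=2\cos(\pi/m)$. The element $sqt$ sends $\gamma_4,\gamma_5$ to $q\alpha_p,\alpha_q$, which span $\Span(\alpha_p,\alpha_q)$. Modulo this plane, it sends $\gamma_1$ and $-\gamma_8$ to
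\[
qpsp\,\alpha_t\equiv\alpha_t+(2+2c)\alpha_s
\qquad\text{and}\qquad
sq\,\alpha_t\equiv\alpha_t+6\alpha_s.
\]
So $\gamma_1,\gamma_4,\gamma_5,\gamma_8$ are dependent exactly when $m=\infty$. By continuity in $c$, any four of the $\gamma_i$ which are independent for $m=\infty$ are independent for all large $m$. Hence for large finite $m$ the inversion set contains strictly more bases than it does for $m=\infty$, and the two lattices are not isomorphic.
\end{exa}

\begin{exa}[General intervals]\label{ex-cube}
In the symmetric group $S_4$, the interval from $u=1324$ to $w=4231$ is a Boolean lattice of rank four. The roots in $S(u,w)$ correspond to the transpositions $(12),(13),(24),(34)$, and span a space of dimension three. The lower interval of a Coxeter element of $S_5$ is also Boolean of rank four, but its four inversions are independent. So the poset $[u,w]$ does not determine $L_{u,w}$.
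\end{exa}

\begin{exa}[Linear isomorphisms]
An element of length four in the dihedral group $I_2(m)$ has a lower interval which is independent of $m\ge4$. Its inversion arrangement consists of four lines, one of whose cross-ratios is $4\cos^2(\pi/m)$. This number is rational for $m=4$ and irrational for $m=5$, so these two arrangements are not linearly isomorphic.
\end{exa}

\section{Arrangements for general intervals}

In this section we turn to Problem~\ref{prob2} and prove Theorem~\ref{thm-2}. Fix $u\le w$. For $z\in[u,w]$ and a subspace $X\subset V$, put
\[
M(z)=\Mov(w^{-1}z),\qquad
J_X=\{z\mid u\le z\le_Xw\},\qquad
\nu_X=\#\bigl(S(u,w)\cap X\bigr).
\]

\subsection{Lemmas on Deodhar's inequality}
For $z\ge u$, let
\[
c_X(z)=\#\{\alpha\in\Phi^+\cap X\mid zs_\alpha\not\ge u\}
=\ell_X(z)-\#\bigl(S(u,z)\cap X\bigr).
\]
Condition (D) says that $c_V(z)=\ell(u)$ on $[u,w]$. The next lemma can also be extracted from the nil-Hecke calculations of \cite[Section~3]{GG}, and for Weyl groups the lemma after it follows from \cite{BiB}. We give elementary proofs.

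\begin{lemma}\label{const}
Assume {\rm (D)}. If $y\to z$ is an edge of $[u,w]$ with label in $X$, then $c_X(y)=c_X(z)$.
\end{lemma}

\begin{proof}
Let $P$ be a root plane, and consider a coset of $W_P$ containing some element $\ge u$. Its elements $\ge u$ form an upper order ideal $F$ for $\le_P$. Let $k$ be the least value of $\ell_P$ on $F$. There are two cases, and in each we compute $c_P(v)$ by counting the elements outside $F$ of parity opposite to $v$. If $F$ has one minimal element, then $c_P(v)=k$ for all $v\in F$. If $F$ has two, we call the coset \textit{split}. In that case $c_P(v)=k$ when $\ell_P(v)-k$ is even, and $c_P(v)=k-1$ when it is odd.

If $y\to z$ is an edge of $[u,w]$ with label $\alpha\in X$, then $\alpha$ contributes to neither $c_X(y)$ nor $c_X(z)$. Therefore
\begin{equation}\label{planes}
c_X(y)-c_X(z)=\sum_{\alpha\in P\subset X}\bigl(c_P(y)-c_P(z)\bigr).
\end{equation}
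It is thus enough to show that no edge of $[u,w]$ lies in a split coset.

Suppose that $y\to z$ is such an edge, with $\ell(z)$ as small as possible. Let $zW_P$ be any split coset containing it, with $k$ as above. If $\ell_P(z)\ge k+2$, then the edges of this coset from level $k$ to level $k+1$ lie in $[u,w]$ and end strictly below $z$, contrary to our choice. So $\ell_P(z)=k+1$ and $\ell_P(y)=k$, whence $c_P(y)-c_P(z)=1$. The cosets which are not split contribute $0$ to \eqref{planes}. Taking $X=V$ gives $c_V(y)>c_V(z)$, which contradicts (D).
\end{proof}

\begin{lemma}\label{slice}
Assume {\rm (D)}. Then $J_X=\{z\mid a\le_Xz\le_Xw\}$ for some $a$, and
\begin{equation}\label{down}
\#\bigl(S(u,z)\cap X\bigr)=\ell_X(z)-\ell_X(a)\qquad\text{for all }z\in J_X.
\end{equation}
In particular, $J_X$ is an interval of length $\nu_X$ for the order $\le_X$.
\end{lemma}

\begin{proof}
Every element of $J_X$ is joined to $w$ by a path in $J_X$, so $c_X$ is constant on $J_X$ by Lemma~\ref{const}. Let $a$ be a $\le_X$-minimal element of $J_X$. Then $S(u,a)\cap X$ is empty, so the constant is $\ell_X(a)$. This proves \eqref{down}.

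Let $a\le_Xz\le_Xw$. By \eqref{deo} for $W_X$, there are at least $\ell_X(z)-\ell_X(a)$ edges $y\to z$ with $a\le_Xy$. By \eqref{down}, these are all the edges of $J_X$ ending at $z$. Descending from $w$ along edges of $J_X$, we conclude that every element of $J_X$ is $\ge_Xa$.
\end{proof}

\subsection{Counting regions}
Part (i) of Theorem~\ref{thm-2} follows from \eqref{zas} and the following more precise statement.

\begin{prop}\label{count}
Assume {\rm (D)} and {\rm (H)}. Then $M(z)$ is a flat for every $z\in[u,w]$, and
\[
\#\{z\in[u,w]\mid M(z)=X\}=|\mu(X)|\qquad\text{for all }X\in L_{u,w}.
\]
\end{prop}

\begin{proof}
Let $z\in[u,w]$ and $Y=M(z)$. By (H) and Lemma~\ref{carter}, the labels of a shortest path from $z$ to $w$ form a basis of $Y$. Hence $z\in J_Y$. Apply Lemma~\ref{span} to the order dual of the interval $(J_Y,\le_Y)$, with $\psi$ the inclusion. It gives $z\in wW_{Y_0}$, where $Y_0$ is spanned by a subset of $S(u,w)\cap Y$. Thus $Y\subset Y_0\subset Y$, and $Y$ is a flat.

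It also follows that $J_X=\{z\in[u,w]\mid M(z)\subset X\}$ for every flat $X$. Let $n_Y$ be the number of $z\in[u,w]$ with $M(z)=Y$. Then
\[
\sum_{Y\le X}(-1)^{\dim Y}n_Y=\sum_{z\in J_X}(-1)^{\ell_X(w)-\ell_X(z)},
\]
since both signs are equal to $\det(w^{-1}z)$. The right side is $1$ for $X=0$. For $X\ne0$ it vanishes, because $J_X$ is then an interval of positive length by Lemma~\ref{slice}. These equations define the M\"obius function, so $(-1)^{\dim X}n_X=\mu(X)$.
\end{proof}

\subsection{Unique reduced subwords}
We now prove Theorem~\ref{thm-2} (ii) under Condition (U). The first lemma uses the induction on the first letter from \cite{LLL}.

\begin{lemma}\label{unique}
Let $\fw=s_1\cdots s_n$ be a reduced word for $w$, and suppose that $K$ is the only set of positions spelling a reduced word for $u$. Then

{\rm (i)} every subword whose set of positions contains $K$ has product $\ge u$;

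{\rm (ii)} $S(u,w)=\{\gamma_i\mid i\notin K\}$, with $\gamma_i$ as in \eqref{gamma};

{\rm (iii)} Condition {\rm (D)} holds.
\end{lemma}

\begin{proof}
(i) We use induction on $n$, the case $n=0$ being trivial. Put $s=s_1$, and let $v$ be the product of the chosen letters in positions $>1$.

Suppose that $1\notin K$. Then $v\ge u$ by induction. Moreover $su>u$, for otherwise the first letter, followed by a reduced subword for $su$ inside $K$, would give a second reduced subword for $u$. If $sv>v$, then clearly $sv\ge u$. If $sv<v$, the same holds by the lifting property. So both possible products are $\ge u$.

Suppose that $1\in K$. Then $su<u$, and $s_2\cdots s_n$ has a unique reduced subword for $su$ and none for $u$. Hence $v\ge su$ by induction, while $v\not\ge u$. The lifting property rules out $sv<v$. So $sv>v$, and the lifting property for $su\le sv$ gives $u\le sv$.

(ii) Deleting a letter outside $K$ gives an element $\ge u$, by (i). Deleting a letter in $K$ leaves a word with no reduced subword for $u$, so its product is not $\ge u$.

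(iii) Each $z\in[u,w]$ has a reduced word which is a subword of $\fw$. That word contains a reduced subword for $u$, which must be unique. Now apply (ii) to $z$.
\end{proof}

The next lemma is known from Dyer's work \cite{D3}.

\begin{lemma}\label{delete}
If $z$ is obtained by deleting $k$ letters from a reduced word for $w$, then $d(z,w)\le k$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. Let $s$ be the first letter. If it is deleted, apply the induction hypothesis to $sw$ and append the edge $sw\to w$. Otherwise there is a path $sz=z_0\to\cdots\to z_j=sw$ with $j\le k$. Left multiplication by $s$ sends an edge $x\to y$ to an edge $sx\to sy$ unless $y=sx$. If this exception does not occur along the path, we are done. If it first occurs at $z_i\to z_{i+1}$, then
\[
z=sz_0\to\cdots\to sz_i=z_{i+1}\to\cdots\to z_j\to w
\]
is a path of length $j$.
\end{proof}

\begin{prop}\label{caseU}
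Assume {\rm (U)}. Then $r(\cA_{u,w})\le\#[u,w]$, with equality if and only if {\rm (H)} holds.
\end{prop}

\begin{proof}
We adapt the injection of \cite{HLSS}. Keep the notation of Lemma~\ref{unique}, and let $E$ be the complement of $K$. Let $\mathcal N$ be the family of subsets $B\subset E$ such that
\[
\gamma_j\notin\Span(\gamma_i\mid i\in B,\ i<j)\qquad\text{for all }j\in E.
\]
These are the sets containing no broken circuit, where a circuit is broken by removing its largest index. By Lemma~\ref{unique} (ii) and the broken circuit theorem \cite[Lecture~4]{St}, we have $\#\mathcal N=r(\cA_{u,w})$.

For $B=\{i_1<\cdots<i_k\}\in\mathcal N$, deleting the letters in $B$ gives the element
\[
z_B=ws_{\gamma_{i_1}}\cdots s_{\gamma_{i_k}}.
\]
It lies in $[u,w]$ by Lemma~\ref{unique} (i). The roots indexed by $B$ are independent, so they form a basis of $M(z_B)$.

Suppose that $z_B=z_{B'}$ with $B\ne B'$. The family $\mathcal N$ is closed under taking subsets, so we may cancel common last factors. After interchanging $B$ and $B'$ if necessary, we may then assume that $j=\max B'$ exceeds every element of $B$. But $\gamma_j\in M(z_{B'})=M(z_B)$, which contradicts $B\in\mathcal N$. Hence $B\mapsto z_B$ is injective, and the inequality follows.

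If equality holds, every $z\in[u,w]$ is some $z_B$. Lemma~\ref{delete} then gives $d(z,w)\le\#B=\ell_T(w^{-1}z)$. The opposite inequality always holds, so we obtain (H). The converse follows from Lemma~\ref{unique} (iii) and Proposition~\ref{count}.
\end{proof}

\subsection{Regular intervals}
Under Condition (R), deleting several letters whose roots lie in $S(u,w)$ may take us out of the interval. We replace the injection by a count of edges.

\begin{lemma}\label{regular}
Assume {\rm (R)}. Then {\rm (D)} holds. Moreover, each $z\in J_X$ lies on exactly $\nu_X$ edges of $[u,w]$ with label in $X$, and their other endpoints belong to $J_X$.
\end{lemma}

\begin{proof}
By \eqref{deo}, a vertex $z$ of $[u,w]$ has at least $\ell(z)-\ell(u)$ incoming edges and at least $\ell(w)-\ell(z)$ outgoing edges. By (R), both bounds are attained. Hence (D) holds for $u\le w$ and also for $w_\circ w\le w_\circ u$.

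Apply Lemma~\ref{const} to the second pair. It shows that the number of $\alpha\in\Phi^+\cap X$ with $zs_\alpha\le w$ is constant on $J_X$. Its value at $w$ is $\ell_X(w)$. So each $z\in J_X$ has exactly $\ell_X(w)-\ell_X(z)$ outgoing edges in $[u,w]$ with label in $X$. By \eqref{deo} for $W_X$, all of them end at elements $\le_Xw$. The incoming edges with label in $X$ begin in $J_X$ by definition, and they are counted by \eqref{down}. The total is $\ell_X(w)-\ell_X(a)=\nu_X$.
\end{proof}

\begin{prop}\label{caseR}
Assume {\rm (R)}. Then $r(\cA_{u,w})\le\#[u,w]$, with equality if and only if {\rm (H)} holds.
\end{prop}

\begin{proof}
For a flat $X$, put $B_X=\{z\in J_X\mid M(z)=X\}$ and $b_X=\#B_X$. These are disjoint subsets of $[u,w]$, and $B_0=\{w\}$.

Let $Y\lessdot X$ be flats and let $z\in B_Y\subset J_X$. By Lemma~\ref{regular}, there are $\nu_X-\nu_Y$ edges of $[u,w]$ at $z$ with label in $X\setminus Y$. Their other endpoints lie in $J_X$, and hence in $B_X$ by \eqref{grow}. On the other hand, each element of $B_X$ lies on exactly $\nu_X$ edges of $J_X$. Therefore
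\begin{equation}\label{double}
\nu_Xb_X\ge\sum_{Y\lessdot X}(\nu_X-\nu_Y)\,b_Y.
\end{equation}
Summing \eqref{wei} over $\alpha\in S(u,w)\cap X$ gives
\begin{equation}\label{weisum}
\nu_X|\mu(X)|=\sum_{Y\lessdot X}(\nu_X-\nu_Y)\,|\mu(Y)|.
\end{equation}
By induction on $\dim X$, we get $b_X\ge|\mu(X)|$. The inequality now follows from \eqref{zas}.

Suppose that equality holds. Then the sets $B_X$ cover $[u,w]$, and $b_X=|\mu(X)|$ for all $X$. By \eqref{weisum}, equality holds in \eqref{double}. So every edge of $J_X$ at an element $z\in B_X$ leads to some $B_Y$ with $Y\lessdot X$. If $z\ne w$, at least one of these edges is outgoing, since $z<_Xw$. By induction on $\dim X$, we obtain $d(z,w)\le\dim X=\ell_T(w^{-1}z)$, which gives (H). The converse follows from Lemma~\ref{regular} and Proposition~\ref{count}.
\end{proof}

Propositions~\ref{count}, \ref{caseU} and~\ref{caseR} complete the proof of Theorem~\ref{thm-2}. For $w=w_\circ$, Condition (H) is automatic. This gives a second arrangement counted by a rationally smooth lower interval.

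\begin{cor}
Suppose that the Bruhat graph of $[e,v]$ is regular. Then the arrangement $\{\alpha^\perp\mid\alpha\in\Phi^+,\ s_\alpha\le v\}$ has $\#[e,v]$ regions, and its Poincar\'e polynomial is $\sum_{z\le v}q^{\ell_T(z)}$.
\end{cor}

\begin{proof}
The vertex $v$ has degree $\ell(v)$, so the pair $w_\circ v\le w_\circ$ satisfies (R). Its arrangement is the one in the statement. Condition (H) for this pair says that $d(e,z)=\ell_T(z)$ for $z\le v$. If $z\ne e$ and $X=\Mov(z)$, then $z$ is a nonidentity element of $W_X$, so there is an edge $y\to z$ in $W_X$. We have $\Mov(y)\subset X$, and parity forces $\ell_T(y)=\ell_T(z)-1$. Hence (H) follows by induction, and Theorem~\ref{thm-2} (i) applies.
\end{proof}

\begin{rmk}
Some hypothesis is needed in Theorem~\ref{thm-2} (ii): the interval $[1324,3412]$ in $S_4$ has $10$ elements, while its arrangement has $14$ regions. The interval of Example~\ref{ex-cube} satisfies (U) and (R) but not (H); it has $16$ elements, and its arrangement has $14$ regions. Finally, neither of (U) and (R) implies the other. The pair $e\le3412$ satisfies only the first, and the pair $s\le sts$ in type $B_2$ satisfies only the second.
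\end{rmk}

\end{document}
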